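\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\numberwithin{equation}{section}

\begin{document}

\title[Bandwidth and sharp focal radius bounds]{Bandwidth without boundary conditions and sharp focal radius bounds under positive isotropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study manifolds of dimension $n\geq4$, even or odd, with isotropic curvature at least $\sigma>0$ and with $b_2\neq0$ or $b_{n-2}\neq0$. If $\Sec\geq-c\sigma$, a band $\Sigma\times[0,1]$ of this kind has width at most $C/\sqrt\sigma$, with universal constants and no hypothesis on the boundary. If $\Ric\geq-c\sqrt n\,\sigma$, the focal radius of the boundary is at most $Cn^{1/4}/\sqrt\sigma$, and both powers of $n$ are optimal. For hypersurfaces with $b_2\neq0$ or $b_{n-2}\neq0$ in closed manifolds with $\Sec\geq0$, we obtain the sharp focal radius bound $\pi\sqrt{2/\sigma}$. These results improve the estimates of Chow and Zhu.
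\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We ask how large a manifold with positive isotropic curvature (PIC) can be in the direction transverse to a topologically nontrivial hypersurface. The condition goes back to the sphere theorem of Micallef and Moore \cite{MM}. Its link with cohomology comes from Micallef--Wang \cite{MW} and Seaman \cite{Sea}: in even dimensions, PIC makes the Weitzenb\"ock curvature of two-forms positive. Throughout, $M$ is connected of dimension $n\geq4$, the manifold $\Sigma$ is closed and connected of dimension $n-1$, and Betti numbers are real. A constant is \emph{universal} if it depends on nothing, not even on $n$.

\begin{definition}
Let $\sigma>0$. A metric is \emph{$\sigma$-PIC} if every orthonormal four-frame satisfies
\[R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}\geq\sigma.\]
\end{definition}

\begin{definition}
For a hypersurface $\Sigma\subset M$ with unit normal $\nu$, the \emph{focal radius} $r_f(\Sigma)$ is, as in \cite{CZ}, the supremum of all $r$ such that $(x,t)\mapsto\exp_x(-t\nu)$ embeds $\Sigma\times[0,r)$. The same definition, with the outward normal, gives $r_f(\partial M)$.
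\end{definition}

Motivated by Gromov's band inequality for scalar curvature \cite{Gro}, Chow and Zhu \cite{CZ} considered even-dimensional $\sigma$-PIC bands with $b_p\neq0$, where $p\in\{2,n-2\}$. They bounded the width by $51\sigma^{-1/2}\arctan(\delta/\sqrt\sigma)$, assuming that the boundary is $p$-convex up to an error $\delta$ which is small in terms of $\sigma$, the Ricci curvature and $r_f(\partial M)$. This boundary hypothesis is very restrictive; see Remark \ref{rem:delta}. Our first theorem assumes nothing about the boundary. Its only additional hypothesis is a lower curvature bound.

\begin{maintheorem}\label{thm:band}
There are universal constants $c,C>0$ with the following property. Let $M^n$ be a compact $\sigma$-PIC manifold with boundary and with $\Sec\geq-c\sigma$. Then the set $\{\dist(\cdot,\partial M)\geq C/\sqrt\sigma\}$ lies in a compact smooth domain $U$ with $b_2(U)=b_{n-2}(U)=0$.

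In particular, if $M$ is diffeomorphic to $\Sigma\times[0,1]$ and $b_2(M)\neq0$ or $b_{n-2}(M)\neq0$, then
\[\dist(\partial_-M,\partial_+M)\leq\frac{2C}{\sqrt\sigma}.\]
\end{maintheorem}

The statement is false for $c=4$ in every dimension (Proposition \ref{prop:examples}). In degree $n-2$, and hence in the only degree that occurs when $n=4$, a Ricci bound suffices.

\begin{maintheorem}\label{thm:bandRic}
For each $n\geq4$ there are $c_n,C_n>0$ such that every $\sigma$-PIC band $M^n\cong\Sigma\times[0,1]$ with $\Ric\geq-c_n\sigma$ and $b_{n-2}(M)\neq0$ satisfies $\dist(\partial_-M,\partial_+M)\leq C_n/\sqrt\sigma$.
\end{maintheorem}

We turn to the focal radius. For even $n$ and $\Sec\geq0$, Chow and Zhu obtained the bound $9\sqrt{n/\sigma}$, both for boundaries and for hypersurfaces, when $b_2$ or $b_{n-2}$ is nonzero. Chow and Wan \cite{CWan} later proved the sharp two-sided bound $\pi/4$ for immersed hypersurfaces under hypotheses modelled on the unit sphere, for example $\Sec\geq1$ when $b_1\neq0$, or a normalized PIC1 bound when $b_2\neq0$. Their hypotheses force positive Ricci curvature, and do not follow from $\sigma$-PIC and $\Sec\geq0$. We remove both the parity and the sectional curvature assumptions of \cite{CZ}, and find the true dependence on the dimension.

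\begin{maintheorem}\label{thm:focalRic}
There are universal constants $c,C>0$ with the following property. Let $M^n$ be a compact $\sigma$-PIC manifold with boundary and with $\Ric\geq-c\sqrt n\,\sigma$. If $b_2(M)\neq0$ or $b_{n-2}(M)\neq0$, then
\[r_f(\partial M)\leq\frac{Cn^{1/4}}{\sqrt\sigma}.\]
Both powers of $n$ are optimal: for every $n\geq 4$ there are examples with $\Ric\geq0$ and $r_f(\partial M)=(n-2)^{1/4}/(16\sqrt\sigma)$, and examples with $\Ric\geq-3\sqrt n\,\sigma$ and arbitrarily large $r_f(\partial M)$.
\end{maintheorem}

Applied to a collar, the theorem gives $r_f(\Sigma)\leq2Cn^{1/4}/\sqrt\sigma$ for hypersurfaces with $b_2(\Sigma)\neq0$ or $b_{n-2}(\Sigma)\neq0$. Under the original curvature hypotheses of \cite{CZ}, the dimension drops out altogether.

\begin{maintheorem}\label{thm:sharp}
Let $M^n$ be a compact $\sigma$-PIC manifold with $\Sec\geq0$.
\begin{itemize}
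\item[(i)] If $\partial M\neq\emptyset$, and $b_2(M)\neq0$ or $b_{n-2}(M)\neq0$, then $r_f(\partial M)\leq4/\sqrt\sigma$. For $n=4$ the optimal constant in place of $4$ is $C_*=\sqrt2\,(\tau+\tau^{-1})=3.37\ldots$, where $\tau$ is the first positive critical point of the Bessel function $J_1$. In no dimension is the optimal constant less than $C_*$.
\item[(ii)] If $M$ is closed and $\Sigma\subset M$ is a two-sided hypersurface with $b_2(\Sigma)\neq0$ or $b_{n-2}(\Sigma)\neq0$, then
\[r_f(\Sigma)\leq\pi\sqrt{\frac2\sigma}.\]
This bound is sharp in every dimension. If $\pi_1(M)$ is finite, then $r_f(\Sigma)\leq4/\sqrt\sigma$.
\end{itemize}
\end{maintheorem}

Some questions remain open for $n\geq5$. We do not determine the optimal constant in Theorem \ref{thm:sharp}(i). Moreover, our examples carry their cohomology in degree $n-2$. We do not know whether Theorem \ref{thm:bandRic} holds in degree $2$, or whether that degree needs any curvature bound besides $\sigma$-PIC.

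The proofs rest on two tools. Section \ref{sec:smoothing} constructs an operator of finite propagation which preserves cohomology classes and contracts two-forms in the supremum norm, with explicit dependence on $n$. Section \ref{sec:integral} refines the Witten deformation used in \cite{CZ} by giving $d$ and $d^*$ different weights. Theorems \ref{thm:band} and \ref{thm:bandRic} are proved in Section \ref{sec:band}, and the upper bounds of Theorems \ref{thm:focalRic} and \ref{thm:sharp} in Section \ref{sec:focal}. The optimality claims are established in Section \ref{sec:examples}. The appendices contain a curvature computation and a heat kernel bound.

\section{A smoothing operator on differential forms}\label{sec:smoothing}

For a compact manifold $M$ with boundary we put $\rho=\dist(\cdot,\partial M)$ and $M_s=\{\rho\geq s\}$. Forms are real, and $\W(\eta)$ denotes the quadratic form of the curvature term $\Delta_H-\nabla^*\nabla$ of the Hodge Laplacian. Given a unit vector $N$, we write $\eta=\eta_T+\eta_N$ with $\eta_N=N^\flat\wedge i_N\eta$. The next proposition is proved in Appendix \ref{app:curvature}; part (i) is from \cite{MW,CZ}.

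\begin{proposition}\label{prop:W}
Let $M^n$ be $\sigma$-PIC and let $\eta$ have degree $2$ or $n-2$.
\begin{itemize}
\item[(i)] If $n$ is even, then $\W(\eta)\geq\frac{n-2}2\sigma|\eta|^2$.
\item[(ii)] If $\Ric\geq-\frac{n-1}8\sigma$, then $\W(\eta)\geq\frac n8\sigma|\eta|^2$.
\item[(iii)] If $n$ is odd, $\Ric\geq0$ and $\eta$ has degree $n-2$, then for every unit vector $N$,
\[\W(\eta)\geq\tfrac{n-2}2\sigma|\eta|^2-\tfrac\sigma2\min\{|\eta|^2,\,2|\eta_N|^2\}.\]
\end{itemize}
\end{proposition}

We now truncate the heat operator by means of the wave equation, following Cheeger--Gromov--Taylor \cite{CGT}.

\begin{proposition}\label{prop:S}
There is a universal $K_0$ with the following property. Let $K\geq K_0$, and let $M^n$ be $\sigma$-PIC with $\Ric\geq-(n-1)R^{-2}$, where $\sigma R^2\geq8$. Then there is a formally self-adjoint linear operator $S$ on smooth forms, preserving degree, such that for $x\in M_{3R}$:
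\begin{itemize}
\item[(i)] $S\omega(x)$ depends only on the restriction of $\omega$ to $B(x,R)$.
\item[(ii)] If $d\omega=0$ on $B(x,R)$, then $S\omega-\omega=dT\omega$ near $x$, where $T$ is a linear operator which also satisfies (i).
\item[(iii)] In degrees $2$ and $n-2$,
\[|S\omega(x)|\leq\Theta\sup_{B(x,R)}|\omega|,\qquad \Theta:=2e^{-\sigma R^2/(8K)}+2e^{-Kn/100}.\]
\end{itemize}
\end{proposition}

\begin{proof}
Scale so that $R=1$; the letter $C$ denotes universal constants. Choose an even $\chi\in C_c^\infty(-1,1)$ with $0\leq\chi\leq1$, $\chi=1$ on $[-\frac12,\frac12]$, and $|\chi^{(j)}|\leq(Cn)^j$ for $j\leq2n$. For instance, convolve the indicator of $[-\frac34,\frac34]$ with $2n$ mollifiers of radius $1/(10n)$. Put $t_0=1/(Kn)$ and
\[\gamma(s)=(4\pi t_0)^{-1/2}e^{-s^2/4t_0},\qquad E(\lambda)=\int_\R(1-\chi(s))\gamma(s)\cos(s\lambda)\,ds.\]
For $|s|\geq\frac12$, Cauchy's estimate on a disc of radius $\frac18$ gives
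\[|\gamma^{(j)}(s)|\leq j!\,8^j(4\pi t_0)^{-1/2}e^{-s^2/8t_0}.\]
Thus the $j$th derivative of $(1-\chi)\gamma$ has $L^1$ norm at most $2(Cn)^je^{-Kn/64}$ for $j\leq2n$. Integrating by parts,
\begin{equation}\label{eq:E}
(1+\lambda^2/n^2)^n\,|E(\lambda)|\leq C^ne^{-Kn/64}.
\end{equation}
For large $K_0$ we have $E(0)\leq\frac12$, and $k=\chi\gamma/(1-E(0))$ has integral one. Embed $M$ isometrically in a closed $n$-manifold and set
\[S=\int k(s)\cos(s\sqrt{\Delta_H})\,ds,\qquad S_1=\int k(s)\int_0^s(s-u)\cos(u\sqrt{\Delta_H})\,du\,ds.\]
By finite propagation speed both operators satisfy (i), so they may be applied to locally defined forms. They commute with $d$, and $S-1=-\Delta_HS_1$. This gives (ii) with $T=-d^*S_1$.

For (iii) we may multiply by a cutoff and assume that $\omega$ is supported in $B(x,1)$, with $|\omega|\leq1$. Let $\Delta_D$ be the Friedrichs extension of $\Delta_H$ from forms compactly supported in the interior of $M$. By finite propagation speed again,
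\begin{equation}\label{eq:split}
(1-E(0))\,S\omega(x)=e^{-t_0\Delta_D}\omega(x)-E(\sqrt{\Delta_D})\omega(x).
\end{equation}
Let $P_t$ be the scalar Dirichlet heat semigroup of $M$, with kernel $p_t$. Proposition \ref{prop:W}(ii) and Kato's inequality give $|e^{-t\Delta_D}\omega'|\leq e^{-n\sigma t/8}P_t|\omega'|$ for all $\omega'$. Hence the first term in \eqref{eq:split} has norm at most $e^{-\sigma/(8K)}$.

Let $V=\Vol B(x,1)$. By \eqref{eq:E}, we have $E(\sqrt{\Delta_D})\omega=(1+\Delta_D/n^2)^{-n}\omega'$ with $\|\omega'\|_{L^2}\leq C^ne^{-Kn/64}V^{1/2}$. Writing the resolvent in terms of the heat semigroup and using Lemma \ref{lem:heat}, we find
\begin{align*}
|E(\sqrt{\Delta_D})\omega(x)|&\leq\frac{\|\omega'\|_{L^2}}{\Gamma(n)}\int_0^\infty e^{-s}s^{n-1}p_{2s/n^2}(x,x)^{1/2}\,ds\\
&\leq C^ne^{-Kn/64}\Big(1+\frac{n^{n/2}\,\Gamma(n/2)}{\Gamma(n)}\Big).
\end{align*}
By Stirling's formula this is at most $e^{-Kn/100}$ when $K_0$ is large.
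\end{proof}

\section{Integral estimates}\label{sec:integral}

Let $U^n$ be a compact manifold with boundary and outward normal $\nu$. Let $A=\nabla\nu$ be the shape operator, and let $A_p$ be the sum of its $p$ smallest eigenvalues. For a $p$-form with $i_\nu\eta=0$ on $\partial U$, the Reilly formula \cite{RS} gives
\begin{equation}\label{eq:reilly}
\int_U\W(\eta)+\int_{\partial U}A_p|\eta|^2\leq\int_U|d\eta|^2+|d^*\eta|^2-|\nabla\eta|^2.
\end{equation}
In Witten's deformation \cite{Wit}, the Hessian of the weight appears with both signs. With two different weights, only an upper bound on the Hessian is needed. Below, $\{e_i\}$ is an orthonormal frame with dual frame $\{\theta^i\}$.

\begin{proposition}\label{prop:integral}
Let $1\leq p\leq n-1$, $q=n-p$ and $b_p(U)\neq0$.
\begin{itemize}
\item[(i)] For every $F\in C^\infty(U)$ there is a nonzero $p$-form $\eta$ such that, with $\mathcal E=0$,
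\begin{equation}\label{eq:main}
\begin{split}
0\geq{}&\int_U\Big(\W(\eta)-\sum_{i,j}\nabla^2_{ij}F\,\langle\theta^i\wedge\eta,\theta^j\wedge\eta\rangle+\frac1p|dF\wedge\eta|^2+\mathcal E\Big)\\
&+\int_{\partial U}(\partial_\nu F+A_p)|\eta|^2.
\end{split}
\end{equation}
\item[(ii)] Let $t$ be a smooth function on a neighborhood $O$ of $\partial U$, with $|\nabla t|=1$ and $\nabla t=\nu$ on $\partial U$. Let $F,G\in C^\infty(U)$ be such that $dF=f(t)\,dt$ and $dG=h(t)\,dt$ are compactly supported in $O$. Then \eqref{eq:main} holds for some nonzero $\eta$ with
\[\mathcal E=\Big(h'+h\Delta t+fh-\big(1-\tfrac1q\big)h^2\Big)|i_{\nabla t}\eta|^2.\]
\end{itemize}
\end{proposition}

\begin{proof}
In case (i), put $G=h=0$ and write $\nabla F=fN$ at each point, with $N$ a unit vector. In case (ii), put $N=\nabla t$ on $O$; elsewhere $f=h=0$ and $N$ is arbitrary. Set
\[\varphi=-\Big(\frac12+\frac1p\Big)F,\qquad\psi=-\frac F2-\frac Gq.\]
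Hodge theory with absolute boundary conditions \cite{Sch}, for the measure $e^{\varphi+\psi}\,d\mathrm{vol}$, provides $\omega\neq0$ with $d\omega=0$, $d^*(e^{\varphi+\psi}\omega)=0$ and $i_\nu\omega=0$. Then $\eta=e^\varphi\omega$ satisfies
\[d\eta=a\,N^\flat\wedge\eta,\quad d^*\eta=b\,i_N\eta,\qquad a=-\frac f2-\frac fp,\quad b=-\frac f2-\frac hq.\]
The vector field $X=\sum_i\langle dF\wedge\eta,\theta^i\wedge\eta\rangle e_i-h|\eta_N|^2N$ has $\langle X,\nu\rangle=\partial_\nu F\,|\eta|^2$ on $\partial U$. With $\zeta=\frac f2\eta_T+(\frac f2-h)\eta_N$, its divergence is
\begin{align*}
\operatorname{div}X={}&\sum_{i,j}\nabla^2_{ij}F\,\langle\theta^i\wedge\eta,\theta^j\wedge\eta\rangle-(h'+h\Delta t)|\eta_N|^2\\
&+\langle dF\wedge\eta,d\eta\rangle+\langle i_{\nabla F}\eta,d^*\eta\rangle+2\langle\nabla_N\eta,\zeta\rangle.
\end{align*}
Add the divergence theorem to \eqref{eq:reilly}. It remains to show that
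\[Q:=(a^2+fa)|\eta_T|^2+(b^2+fb)|\eta_N|^2+|\zeta|^2-|\nabla\eta-N^\flat\otimes\zeta|^2\]
is at most $-\frac1pf^2|\eta_T|^2+\big((1-\frac1q)h^2-fh\big)|\eta_N|^2$.

Every $Z\in T^*U\otimes\Lambda^pT^*U$ satisfies the Gallot--Meyer inequality \cite{GM}
\[|Z|^2\geq\frac1{p+1}\Big|\sum_i\theta^i\wedge Z_i\Big|^2+\frac1{q+1}\Big|\sum_ii_{e_i}Z_i\Big|^2,\]
which is also the source of the sharp eigenvalue estimate in \cite{CW1}. For $Z=\nabla\eta-N^\flat\otimes\zeta$ it yields
\begin{align*}
Q\leq{}&\Big(\big(a+\tfrac f2\big)^2-\frac{(a-f/2)^2}{p+1}\Big)|\eta_T|^2\\
&+\Big(\big(b+\tfrac f2\big)^2-fh+h^2-\frac{(b+f/2-h)^2}{q+1}\Big)|\eta_N|^2.
\end{align*}
Inserting the values of $a$ and $b$ gives exactly the required bound.
\end{proof}

\begin{remark}\label{rem:delta}
Let $M$ be $\sigma$-PIC with $n$ even, $\Ric\geq-(n-1)\Lambda^2$, $A_p\geq-\delta$ and $b_p(M)\neq0$, where $p\in\{2,n-2\}$ and $\delta\geq0$. For $r<r_f(\partial M)$, Riccati comparison shows that $Y=-(1-\rho/r)_+\nabla\rho$ has divergence at most $n/r+(n-1)\Lambda$. Apply \eqref{eq:reilly} to a harmonic representative $\eta$, and the divergence theorem to $\delta|\eta|^2Y$. This gives
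\[\tfrac{n-2}2\sigma\leq n\delta/r_f(\partial M)+(n-1)\Lambda\delta+\delta^2.\]
Hence the condition $\delta<\min\big\{\frac{(n-2)\sigma}{10(n-1)\Lambda},\frac{(n-3)\sigma r_f}{8(n+1)},\frac{\sqrt\sigma}2\big\}$ in the bandwidth theorem of \cite{CZ} forces $b_p(M)=0$, whatever the width. This is why we seek estimates that do not involve the boundary.
\end{remark}

\section{Bandwidth estimates}\label{sec:band}

\subsection{Long geodesics lie in necks}
Fix a small universal $\eps\in(0,10^{-14})$. In this subsection and the next, $M$ is $\sigma_0$-PIC and $\Sec\geq-\eps^4$, where $\sigma_0\geq8$ is a universal constant chosen in Lemma \ref{lem:thin}. After scaling, this is the setting of Theorem \ref{thm:band} with $c=\eps^4/\sigma_0$.

Let $r$ be the distance to a closed set. Wherever $r\leq10^7$ is realized by a geodesic which meets $\partial M$ at most at its far endpoint, Hessian comparison gives
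\begin{equation}\label{eq:hess}
\nabla^2(r^2/2)\leq1+\eps^4r^2\leq1+\eps^3
\end{equation}
in the support sense.

\begin{lemma}\label{lem:thin}
If $\sigma_0$ is large enough, the following holds. Let $\gamma:[-3,3]\to M$ be a unit speed minimizing geodesic with $\rho(\gamma(0))\geq20$. Then no point $y$ satisfies $\dist(y,\gamma)=\dist(y,\gamma(0))=\eps$.
\end{lemma}

\begin{proof}
Suppose that $y$ exists. We construct a fat triangle which bounds a disc of controlled area, and show that this contradicts Proposition \ref{prop:S}. The argument is in the spirit of Gromov's proof that a linear isoperimetric inequality makes triangles thin. Write $|xy|=\dist(x,y)$.

\emph{Step 1: the triangle.} Let $o=\gamma(-1)$, and let $\alpha:[0,\ell]\to M$ be a minimizing geodesic from $o$ to $y$, so that $|\ell-1|\leq\eps$. Let $\vartheta$ be the angle between $\alpha'(0)$ and $\gamma'(-1)$. Applying \eqref{eq:hess} along $\alpha$ to the distance from $\gamma(-2)$ gives
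\[(2-\eps)^2\leq1+2\ell\cos\vartheta+(1+\eps^3)\ell^2.\]
Hence $\vartheta=O(\sqrt\eps)$. Let $m=\alpha(\ell/2)$. For $s\in[0,4]$ put $z=\gamma(s-1)$ and $m'=\gamma(s/2-1)$. By \eqref{eq:hess},
\begin{align*}
|mm'|^2&\geq\tfrac18s^2+\tfrac12|ym'|^2-\tfrac14(1+\eps^3)\ell^2,\\
|ym'|^2&\geq\tfrac12\ell^2+\tfrac12|yz|^2-\tfrac14(1+\eps^3)s^2.
\end{align*}
So $|mm'|^2\geq\eps^2/4-3\eps^3$, and therefore $\dist(m,\gamma([-1,1]))\geq\eps/3$.

\emph{Step 2: the disc.} We use the construction behind the gradient exponential map of Perelman and Petrunin. Recall from \cite[\S2]{Pet} that a semiconcave function has a forward gradient flow, and that the distance between two flow lines grows at logarithmic rate at most $\lambda$ if the function has Hessian at most $\lambda$ along a minimizing geodesic between them.

Let $\Phi_s$ be this flow for $\frac12\dist(o,\cdot)^2$. It maps $B(o,r)$ into $B(o,e^sr)$. By the first inequality in \eqref{eq:hess}, its Lipschitz constant on $B(o,2e^{-s})$ is at most
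\[\exp\int_0^s\big(1+16\eps^4e^{2(u-s)}\big)\,du\leq2e^s.\]
Let $D\subset T_oM$ be the planar sector of radius $\ell$ and angle $\vartheta$ between $\alpha'(0)$ and $\gamma'(-1)$. For large $s$, the map $\Psi(v)=\Phi_s(\exp_o(e^{-s}v))$ is $4$-Lipschitz on $D$. Minimizing geodesics from $o$ are flow lines, so $\Psi$ maps the radial edges of $D$ to $\alpha$ and to $\gamma|_{[-1,\ell-1]}$. The image of the third edge contains $y$ and has length $O(\sqrt\eps)$. Thus both edges other than $\alpha$ stay at distance at least $\eps/3$ from $m$.

\emph{Step 3: the form.} Put $w=\eps/12$, $u_1=\dist(o,\cdot)-\ell/2$ and $u_2=\dist(\alpha,\cdot)$. The set $\{|u_1|\leq w,\ u_2\leq w\}$ lies within distance $3w$ of $m$, so it misses those two edges. Choose smooth $2$-Lipschitz functions $\tilde u_i$ with $|\tilde u_i-u_i|<w/100$. Fix a smooth $\varphi_1$ supported in $[-w/2,w/2]$ with integral one, and a smooth $\varphi_2$ equal to $1$ on $(-\infty,w/3]$ and to $0$ on $[w/2,\infty)$. Set
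\[\beta=\varphi_1(\tilde u_1)\varphi_2(\tilde u_2)\,d\tilde u_1,\qquad\omega=d\beta.\]
Then $\int_\alpha\beta=1$, and $\beta$ vanishes along the other two edges. Moreover $|\omega|\leq C(\eps)$, and the support of $\omega$ has distance more than $w/4$ from $\Psi(\partial D)$.

Apply Proposition \ref{prop:S} with $R=w/4$. Since $T\omega$ vanishes along $\Psi(\partial D)$, Stokes' theorem gives
\[1=\Big|\int_D\Psi^*\omega\Big|=\Big|\int_D\Psi^*S\omega\Big|\leq C(\eps)\,\Theta.\]
This is false if we choose first $K$ and then $\sigma_0$ large in terms of $\eps$ alone.
\end{proof}

\begin{lemma}\label{lem:excess}
Let $a=10^6$. Suppose that $M_a\neq\emptyset$, and let $r=\dist(\cdot,M_a)$. Then
\[a\leq r+\rho\leq a+20\qquad\text{on }\{20\leq r\leq a-20\}.\]
\end{lemma}

\begin{proof}
The lower bound is the triangle inequality. Let $r(x)=s\in[20,a-20]$, and let $\gamma:[0,s]\to M$ be a shortest path from $M_a$ to $x$. Then $\rho\geq20$ along $\gamma$. The point $z=\gamma(10)$ has $\rho(z)<a$.

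Follow a shortest path from $z$ to $\partial M$ up to a point $y$ at distance $\eps$ from $\gamma$. By Lemma \ref{lem:thin}, $y$ lies within distance $4$ of an endpoint of $\gamma$. Note that $\rho(y)=\rho(z)-\dist(z,y)$. If the endpoint were $\gamma(0)$, we would get both $\rho(y)\geq a-4$ and $\rho(y)<a-6$. So it is $x$, and
\[\rho(x)\leq\rho(y)+4\leq a-(s-14)+4.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:band}}
Keep the notation of Lemma \ref{lem:excess}; if $M_a$ is empty, take $U=\emptyset$. By Greene--Wu \cite{GW}, a function with an upper Hessian bound in the support sense can be approximated uniformly on compact sets by smooth functions with almost the same bound. Thus \eqref{eq:hess} provides a smooth function $P$ on $\{r\leq0.7a\}$, close to $r^2/2$, with $\nabla^2P\leq\frac32$. It also provides a smooth function $v$ such that, with $u=\sqrt{2P}$,
\[|u-r|,\ |v-\rho|\leq\tfrac14,\qquad\nabla^2u,\ \nabla^2v\leq 4/a\qquad\text{on }\{0.4a\leq r\leq0.6a\}.\]

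Let $|r(x)-a/2|\leq100$. We apply Taylor's formula and Lemma \ref{lem:excess} along two geodesics of length $1000$ from $x$. The geodesic in the direction of $-\nabla(u+v)$ gives $-21\leq-1000|\nabla(u+v)|+4$. A shortest path towards $M_a$ gives $979\leq1000|\nabla v|+2$. Hence, at $x$,
\[|\nabla(u+v)|\leq0.025,\qquad|\nabla v|\geq0.97.\]
We have $v>a/2$ where $r=a/2-100$, and $v<a/2$ where $r=a/2+100$. Therefore
\[U=\{r\leq a/2-100\}\cup\{|r-a/2|\leq100,\ v\geq a/2\}\]
is a compact smooth domain containing $M_a$, with outward normal $\nu=-\nabla v/|\nabla v|$. Its boundary satisfies $A\geq-5/a$ and $\partial_\nu P=u\,\partial_\nu u\geq0.4a$.

Let $p\in\{2,n-2\}$ and $F=15pP/a^2$. Then $\partial_\nu F+A_p>0$. The Hessian term in \eqref{eq:main} is at most $23pq\,a^{-2}|\eta|^2\leq46n\,a^{-2}|\eta|^2$, while $\W(\eta)\geq n|\eta|^2$ by Proposition \ref{prop:W}(ii). So Proposition \ref{prop:integral}(i) gives $b_p(U)=0$. This proves the first assertion, with $C=a\sqrt{\sigma_0}$.

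Now let $M\cong\Sigma\times[0,1]$ have width greater than $2a$. Finite covers preserve the width and do not decrease Betti numbers, so we may assume that $\Sigma$ is oriented. A regular level set $\Gamma$ of a smoothing of $\dist(\cdot,\partial_-M)$, taken near half the width, lies in $M_a$ and is homologous to $\partial_-M$. The projection $\Gamma\to\Sigma$ has degree one, so $H^p(M)\to H^p(\Gamma)$ is injective. This map factors through $H^p(U)=0$. Hence $b_p(M)=0$. \qed

\begin{remark}
The approximation can be chosen with $|\nabla P|\leq a$. Then the metric $e^{30P/a^2}g$ on $U$ has PIC and strictly convex boundary. By \cite{Chow} the boundary can be made totally geodesic, so $U$ is a retract of a closed PIC manifold. The recently announced classification (see \cite{CW2,BT} and the references there) says that a closed connected PIC manifold is finitely covered by a sphere or by a connected sum of copies of $S^{n-1}\times S^1$. Granting it, Theorem \ref{thm:band} holds for every $b_k$ with $2\leq k\leq n-2$. We do not use this.
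\end{remark}

\subsection{Proof of Theorem \ref{thm:bandRic}}
We show that the universal cover cannot be large in two directions. For related large-scale results under positive intermediate curvature, see \cite{ZZ,Ant}. By Poincar\'e duality on the oriented cover of $\Sigma$, the hypothesis $b_{n-2}\neq0$ implies that $\pi_1(\Sigma)$ is infinite.

Suppose that the theorem fails for some $n$. After scaling, there are bands $\Sigma_i\times[0,1]$ with infinite fundamental group which are $\sigma_i$-PIC with $\sigma_i\to\infty$, satisfy $\Ric\geq-o(1)$, and have widths tending to infinity. In the universal cover, let $\gamma_i$ be a shortest path between the two boundary components, and let $x_i$ be its midpoint. By the Cheeger--Colding splitting theorem \cite{CC}, a subsequence of the covers, pointed at $x_i$, converges to a product $\R\times Y$, where $Y$ is a geodesic space.

Suppose that $Y$ is a point. Then $B(x_i,10)$ lies within distance $o(1)$ of $\gamma_i$. Smooth the distance to the first boundary component, and take a regular value close to its value at $x_i$. The level set meets $B(x_i,10)$ in a closed hypersurface contained in $B(x_i,1)$, whose intersection number with $\gamma_i$ is odd. This is impossible, because $\widetilde\Sigma_i$ is noncompact and so $H_{n-1}(\widetilde\Sigma_i\times[0,1];\mathbb Z_2)=0$.

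Thus $Y$ contains a segment. Move the base points towards its midpoint, and enlarge the metrics by factors tending to infinity so slowly that still $\sigma_i\to\infty$. A diagonal argument and the splitting theorem give a limit of the form $\R^2\times Y'$. By \cite{CC} (see also \cite[\S1]{CN}) there are harmonic functions $u_1,u_2$ on $B(x_i,2)$ with $|\nabla u_j|\leq C(n)$, such that the averages of $|\nabla^2u_j|^2$ and of $|\langle\nabla u_j,\nabla u_k\rangle-\delta_{jk}|$ tend to zero.

Let $\omega=\phi\,du_1\wedge du_2$, where $\phi$ is supported in $B(x_i,2)$, equals $1$ on $B(x_i,1)$, and has $|\nabla\phi|\leq2$. Proposition \ref{prop:W}(ii) gives
\[\frac{n\sigma_i}8\int|\omega|^2\leq\int|d\omega|^2+|d^*\omega|^2\leq C(n)\Vol B(x_i,2).\]
By volume doubling, $\int|\omega|^2\geq c(n)\Vol B(x_i,2)$ for large $i$. This contradicts $\sigma_i\to\infty$. \qed

\section{Focal radius}\label{sec:focal}

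\subsection{Proof of Theorem \ref{thm:focalRic}}
The point is that normal geodesics distort lengths only by a factor $e^{O(\sqrt n)}$, although they may distort volume by a factor exponential in $n$. We therefore work with norms which do not see the volume distortion.

Fix a universal $K\geq\max\{K_0,2\}$ such that, for all $n\geq4$,
\begin{equation}\label{eq:K}
\big(2e^{-K\sqrt n/8}+2e^{-Kn/100}\big)\,e^{22\sqrt n}\leq\tfrac12.
\end{equation}
Put $c=1/(2K^2)$, and scale so that $\sigma=K^2\sqrt n$. Then $\Ric\geq-(n-1)$. We show that $r_f(\partial M)>10$ implies $b_2(M)=b_{n-2}(M)=0$. This proves the estimate with $C=10K$.

Along each normal geodesic, $H=\Delta\rho$ satisfies $H'+|\nabla^2\rho|^2\leq n-1$ for $0\leq\rho\leq10$. Riccati comparison in both directions gives $|H|\leq(n-1)\coth1\leq2n$ for $1\leq\rho\leq9$. Hence
\[\int_1^9|\nabla^2\rho|^2\,d\rho\leq12n,\qquad\int_1^9|\nabla^2\rho|\,d\rho\leq10\sqrt n.\]
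Let $\Pi:M_4\to M_6$ be a diffeomorphism which is the identity on $M_8$ and elsewhere moves points along normal geodesics, with $\rho\circ\Pi=\phi(\rho)$ and $\frac14\leq\phi'\leq1$. The last estimate shows that $d\Pi$ and its inverse have operator norm at most $4e^{10\sqrt n}\leq e^{11\sqrt n}$.

Let $\|\cdot\|$ be the $L^\infty$ norm if $p=2$, and the $L^1$ norm if $p=n-2>2$. In both cases, for $p$-forms,
\[\|\Pi^*\omega\|_{M_4}\leq e^{22\sqrt n}\|\omega\|_{M_6}.\]
In the second case this follows from a change of variables, since a product of $n-2$ singular values of $d\Pi$, divided by the Jacobian, is the reciprocal of a product of two.

Let $S$ be given by Proposition \ref{prop:S} with $R=1$. Then $\|S\omega\|_{M_6}\leq\Theta\|\omega\|_{M_4}$; the $L^1$ bound follows from the $L^\infty$ bound by self-adjointness. By \eqref{eq:K}, the operator $\omega\mapsto(S\Pi^*\omega)|_{M_6}$ has norm at most $\frac12$.

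This operator takes a closed form on $M_6$ to a cohomologous one, because $\Pi|_{M_6}$ is homotopic to the identity. By iteration, every class in $H^p(M_6)$ has representatives $\omega_j$ tending to zero in $L^1$. Its absolute harmonic representative $\omega$ then satisfies $\int|\omega|^2=\int\langle\omega,\omega_j\rangle\to0$. Hence $H^p(M)\cong H^p(M_6)=0$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(i)}
Suppose that $r_f(\partial M)>L$, and put $t=L-\rho$ and $N=\nabla t$. Since $\Sec\geq0$ and the normal geodesics have no focal points for $0\leq t\leq L$, the Riccati equation bounds the principal curvatures $\lambda_i$ of the level sets:
\begin{equation}\label{eq:riccati}
-\frac1{L-t}\leq\lambda_i\leq\frac1t.
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $p\in\{2,n-2\}$, $q=n-p$ and $0<t_1<L$. Let $f,h$ be smooth on $[0,t_1]$, with $0\leq h\leq f$, $f(0)=0$ and $f(t_1)\geq p/(L-t_1)$. Put
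\begin{align*}
a_T&=f'+\frac{(q-1)f}t-\frac{f^2}p,\\
a_N&=\frac{q(f-h)}t+\frac{(p-1)h}{L-t}-h'-fh+\Big(1-\frac1q\Big)h^2.
\end{align*}
Suppose that for some $\kappa>0$ all $p$-forms on $\{0<t\leq t_1\}$ satisfy
\[\W(\eta)\geq a_T|\eta_T|^2+a_N|\eta_N|^2+\kappa|\eta|^2.\]
Then $b_p(M)=0$.
\end{lemma}

\begin{proof}
We first arrange that $f$ and $h$ vanish near $0$. Multiply both by a function $0\leq\chi\leq1$ which vanishes near $0$, equals $1$ for $t\geq\delta$, and has $|t\chi'|\leq\delta$. This replaces $a_T$ and $a_N$ by $\chi a_T+O(\delta)$ and $\chi a_N+O(\delta)$. Since $\W(\eta)\geq\frac n8\sigma|\eta|^2$, the hypothesis persists for small $\delta$, with a smaller $\kappa$.

Suppose that $b_p(M)\neq0$, and apply Proposition \ref{prop:integral}(ii) to the deformation retract $U=\{t\leq t_1\}$. The boundary term is nonnegative by \eqref{eq:riccati}. In a principal frame, the terms of the integrand other than $\W(\eta)$ are diagonal. For a set $I$ of tangential indices, the coefficient belonging to $\theta^I$ is
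\[-f'-f\sum_{i\notin I}\lambda_i+\frac{f^2}p\geq-a_T.\]
The coefficient belonging to $dt\wedge\theta^I$ is
\[-(f-h)\sum_{i\notin I}\lambda_i+h\sum_{i\in I}\lambda_i+h'+fh-\Big(1-\frac1q\Big)h^2\geq-a_N.\]
So the integrand in \eqref{eq:main} is positive wherever $\eta\neq0$, a contradiction.
\end{proof}

Assume that $r_f(\partial M)>4/\sqrt\sigma$; we show that $b_2(M)=b_{n-2}(M)=0$. We may pass to the oriented cover, and scale so that $\sigma>4$ and $r_f(\partial M)>2$. Take $L=2$ and $t_1=1$.

\smallskip\noindent\textbf{The case of even $n$.}
Take $f=pt$ and $h=0$. Then $a_T,a_N\leq pq=2(n-2)<\frac{n-2}2\sigma$, so Lemma \ref{lem:criterion} applies in both degrees.

\smallskip\noindent\textbf{The case of odd $n$ and $p=n-2$.}
Here $p\geq3$ and $q=2$. By Proposition \ref{prop:W}(iii), there is $\kappa>0$ such that for every $\mu\in[0,2]$,
\begin{equation}\label{eq:mu}
\W(\eta)\geq(2p-2+\mu)|\eta_T|^2+(2p-2-\mu)|\eta_N|^2+\kappa|\eta|^2.
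\end{equation}
Take $f=(p-1)t+t^p$, $h=t^p$ and $\mu=\max\{0,\,(p+1)t^{p-1}-f^2/p\}$. Then $a_T\leq2p-2+\mu$.

The arithmetic-geometric mean inequality gives $f\geq pt^2$. Hence $\mu\leq1$ for $p\geq5$, and $\mu\leq4t^2-3t^4\leq\frac43$ for $p=3$. So $\mu$ is admissible in \eqref{eq:mu}. Also $f^2\geq(p-1)^2t^{p-1}$, which gives $\mu\leq(3-\frac1p)t^{p-1}$. Finally,
\begin{align*}
a_N&=2p-2-t^{p-1}\Big(p-(p-1)\frac{t(1-t)^2}{2-t}\Big)-\frac{t^{2p}}2\\
&\leq2p-2-t^{p-1}\Big(p-\frac{4(p-1)}{27}\Big)\leq2p-2-\mu,
\end{align*}
because $p-\frac4{27}(p-1)\geq3-\frac1p$ for $p\geq3$. Lemma \ref{lem:criterion} gives $b_{n-2}(M)=0$.

\smallskip\noindent\textbf{The case of odd $n$ and $p=2$.}
We apply the Gauss equation to the middle level set, as in \cite{CWan}. On $\{t=1\}$ we have $|\lambda_i|\leq1$, so the intrinsic and ambient curvature operators differ by at most $1$ in norm. The isotropic curvature is the value of the curvature operator on $(e_1+ie_2)\wedge(e_3+ie_4)$, which has squared norm $4$. So this even-dimensional hypersurface is $(\sigma-4)$-PIC, and Bochner's argument gives $H^2(\partial M)=0$. Therefore $H^2(M)$ is a quotient of $H^2(M,\partial M)\cong H_{n-2}(M)=0$.

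\smallskip\noindent\textbf{The sharp constant for $n=4$.}
Let $L=\tau+\tau^{-1}$. If $r_f(\partial M)>C_*/\sqrt\sigma$, scale so that $\sigma>2$ and $r_f(\partial M)>L$. Put $u=J_1/J_0$ on $[0,\tau]$. From $J_0'=-J_1$ and $J_1'=J_0-J_1/t\geq0$ we get
\[u'=1+u^2-u/t,\qquad0\leq u\leq t,\qquad u(\tau)=\tau.\]
Take $t_1=\tau$ and $f=h=2u$. Then $f(t_1)=2/(L-t_1)$ and $a_T=2$. Since $\tau<2$,
\[a_N=\frac{2u}{L-t}-2+\frac{2u}t-4u^2\leq2\tau u-4u^2\leq\frac{\tau^2}4<1.\]
As $\W(\eta)\geq\sigma|\eta|^2$, Lemma \ref{lem:criterion} gives $b_2(M)=0$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(ii)}
Let $b_p(\Sigma)\neq0$ with $p\in\{2,n-2\}$. Let $\widehat\Sigma$ be a component of the preimage of $\Sigma$ in the universal cover $\widetilde M$. For $L<r_f(\Sigma)$, it has an embedded normal collar $V\cong\widehat\Sigma\times[0,L]$.

Suppose first that $\pi_1(M)$ is finite. Then $\widetilde M$ is a homotopy sphere \cite{MM}, so the complement of $V$ has two components. Adjoining $V$ to each of them gives compact manifolds $M'$ and $M''$ whose boundaries have focal radius at least $L$. Since $H^{p+1}(\widetilde M)=0$, the Mayer--Vietoris map $H^p(M')\oplus H^p(M'')\to H^p(V)\neq0$ is onto. Part (i) gives $L\leq4/\sqrt\sigma<\pi\sqrt{2/\sigma}$.

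Suppose now that $\pi_1(M)$ is infinite. By Cheeger--Gromoll \cite{CG}, $\widetilde M$ is isometric to $Y\times\R^k$, with $Y$ closed and simply connected and $k\geq1$. A four-frame with $e_1,e_2$ tangent to $\R^k$ has zero isotropic curvature, so $k=1$. Let $\partial_s$ span the factor $\R$. Frames with $e_2=\partial_s$ show that $R_{1313}+R_{1414}\geq\sigma$ on $Y$. Hence $\Ric_Y\geq(n-2)\sigma/2$.

We claim that the normal $\nu$ of $\widehat\Sigma$ is somewhere tangent to $Y$. If not, the function $|\langle\nu,\partial_s\rangle|$, which descends to $\Sigma$, has a positive lower bound. Since $\widehat\Sigma$ is complete, the projection $\widehat\Sigma\to Y$ is then a covering, and hence a diffeomorphism. So $Y$ finitely covers $\Sigma$, and $b_p(Y)\neq0$. But $b_{n-2}(Y)=b_1(Y)=0$, and $b_2(Y)\leq b_2(Y\times S^1)=0$ by Proposition \ref{prop:W}(ii). This proves the claim.

The corresponding normal geodesic stays in a slice $Y\times\{s\}$. It has no focal point on $[0,L]$, so its index form with fixed endpoints is nonnegative. Myers' argument in the $(n-1)$-manifold $Y$ gives $L\leq\pi\sqrt{2/\sigma}$. \qed

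\section{Examples and counterexamples}\label{sec:examples}

Chow and Wang \cite{CW1} used metrics on the product of a surface with $S^{n-2}$ to disprove Gromov's Urysohn width conjecture for PIC. The following lemma is a variant of their construction.

\begin{lemma}\label{lem:warp}
Let $B$ be a compact surface with boundary, and let $a>0$ be a smooth function on $B$ with $-\Delta a>\frac\sigma2a$. Then $g_B+\eps^2a^2g_{S^{n-2}}$ is $\sigma$-PIC for all small $\eps>0$.
\end{lemma}

\begin{proof}
The curvature operator is block diagonal. Its horizontal, mixed and vertical blocks are
\begin{equation}\label{eq:blocks}
K_B,\qquad-a^{-1}\nabla^2a\otimes\mathrm{id},\qquad a^{-2}(\eps^{-2}-|\nabla a|^2).
\end{equation}
Only the last block depends on $\eps$, and it tends to $+\infty$. By compactness, it suffices to check that the isotropic curvature exceeds $\sigma$ on the totally isotropic complex planes whose vertical projection has rank at most one. Such a plane contains a horizontal isotropic vector $e_1+ie_2$. The horizontal part of any other vector in the plane is orthogonal to $e_1+ie_2$ for the bilinear form, and so is a multiple of it. Hence the plane is spanned by $e_1+ie_2$ and a vertical vector $e_3+ie_4$. Its isotropic curvature is $-2\Delta a/a>\sigma$.
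\end{proof}

\begin{proposition}\label{prop:examples}
Let $n\geq4$ and $\sigma>0$. The band $S^1\times S^{n-2}\times[0,L]$ has a $\sigma$-PIC metric of width $L$ and boundary focal radius $L/2$ satisfying any chosen one of the following conditions:
\begin{itemize}
\item[(i)] $\Sec\geq-4\sigma$, with $L$ arbitrary;
\item[(ii)] $\Ric\geq-3\sqrt n\,\sigma$, with $L$ arbitrary;
\item[(iii)] $\Ric\geq0$, with $L=(n-2)^{1/4}/(8\sqrt\sigma)$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:warp} with $g_B=dt^2+e^{2yt}d\theta^2$, where $y>0$ is constant, and with $a'/a=-x(t)<0$. By \eqref{eq:blocks}, the curvature operator has the eigenvalues $-y^2$, $x'-x^2$ and $xy$, together with a large positive one. Also $-\Delta a/a=x'-x^2+xy$. For small $\eps$ the Ricci curvature is positive in the vertical directions. Its other two eigenvalues are
\[(n-2)(x'-x^2)-y^2\qquad\text{and}\qquad(n-2)xy-y^2.\]

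For (i) and (ii), let $x$ be constant and $y=x+\sigma/x$, so that $-\Delta a/a=\sigma$. The choice $x^2=\sigma$ gives (i). The choice $x^2=\sigma/\sqrt{n-1}$ gives $\Ric\geq-2(1+\sqrt{n-1})\sigma\geq-3\sqrt n\,\sigma$.

For (iii), let $x=(L+t)/(8L^2)$ and $y=4\sigma L$. Then $xy\geq\sigma/2$ and
\[x'-x^2\geq\frac1{16L^2}=\frac{4\sigma}{\sqrt{n-2}},\qquad y^2=\frac{\sqrt{n-2}}4\,\sigma.\]
Thus $-\Delta a>\frac\sigma2a$, and both Ricci eigenvalues are positive.
\end{proof}

\begin{proposition}
In every dimension $n\geq4$, the constant in Theorem \ref{thm:sharp}(i) cannot be less than $C_*$, and the bound $\pi\sqrt{2/\sigma}$ in Theorem \ref{thm:sharp}(ii) cannot be improved.
\end{proposition}

\begin{proof}
Let $t$ be the radial coordinate on the flat disc of radius $L=\tau+\tau^{-1}$. Put $a=J_0(t)$ for $t\leq\tau$, and $a=J_1(\tau)(L-t)$ for $t\geq\tau$. This function is $C^2$ and concave. It satisfies $-\Delta a\geq a$, because $t(L-t)\leq1$ for $t\geq\tau$. Mollification preserves concavity and this inequality on any smaller concentric disc $B$, of radius $L'$. By Lemma \ref{lem:warp} and \eqref{eq:blocks}, for each $\sigma<2$ the manifold $B\times S^{n-2}$ has a $\sigma$-PIC metric with $\Sec\geq0$ and boundary focal radius $L'$. Let $\sigma\to2$ and $L'\to L$.

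Next, let $M=S^{n-1}\times S^1$, where the sphere has curvature $\sigma/2$. The isotropic curvature of a four-frame is $\sigma\big(2-\sum_{i=1}^4\langle e_i,\partial_s\rangle^2\big)\geq\sigma$. Let $\Sigma$ be the product of $S^1$ with a geodesic sphere of radius $\delta$. Then $b_{n-2}(\Sigma)\neq0$, and the focal radius on the larger side is $\pi\sqrt{2/\sigma}-\delta$.
\end{proof}

\appendix

\section{The Weitzenb\"ock curvature term in all dimensions}\label{app:curvature}

\begin{proof}[Proof of Proposition \ref{prop:W}]
Since $\W$ is invariant under the local Hodge star, it suffices to consider a two-form $\xi$. Write $\xi=\sum_{i=1}^kx_i\,\theta^{2i-1}\wedge\theta^{2i}$, with $k=\lfloor n/2\rfloor$ and $x_1\geq\dots\geq x_k\geq0$.

Let $K_{ij}$ be the sum of the four sectional curvatures between $\{e_{2i-1},e_{2i}\}$ and $\{e_{2j-1},e_{2j}\}$, and let $r_{ij}=R_{2i-1,2i,2j-1,2j}$. For odd $n$, let $m_i=\Sec(e_{2i-1},e_n)+\Sec(e_{2i},e_n)$; for even $n$, let $m_i=0$. The standard expansion (see \cite{MW,CWan}) is
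\[\W(\xi)=\sum_{i<j}B_{ij}+\sum_ix_i^2m_i,\qquad B_{ij}=(x_i^2+x_j^2)K_{ij}-4x_ix_jr_{ij}.\]
Since $K_{ij}\geq\sigma+2|r_{ij}|$, we have $B_{ij}\geq\sigma(x_i^2+x_j^2)$. This gives (i).

Let $n$ be odd, $i<k$ and $c^2+s^2=1$. Average the $\sigma$-PIC inequality over the four frames
\[(e_{2i-1},\,e_{2i},\,e_{2k-1},\,ce_{2k}\pm se_n),\qquad(e_{2i-1},\,e_{2i},\,ce_{2k-1}\pm se_n,\,e_{2k}).\]
The result is $\frac12(1+c^2)K_{ik}+s^2m_i-2cr_{ik}\geq\sigma$. Choosing $c$ with $cx_i=x_k$, we obtain $B_{ik}+2(x_i^2-x_k^2)m_i\geq2\sigma x_i^2$. Averaging this with the earlier bound on $B_{ik}$ gives
\[B_{ik}+(x_i^2-x_k^2)m_i\geq\sigma(x_i^2+x_k^2)+\tfrac\sigma2(x_i^2-x_k^2).\]
Since $\sum_im_i=\Ric(e_n,e_n)$, it follows that
\[\W(\xi)\geq\tfrac{n-2}2\sigma|\xi|^2+x_k^2\big(\Ric(e_n,e_n)-\tfrac k2\sigma\big).\]
Now $kx_k^2\leq|\xi|^2$. If $\Ric\geq-k\sigma/4$, we get $\W(\xi)\geq\frac{2n-7}4\sigma|\xi|^2\geq\frac n8\sigma|\xi|^2$. Together with (i), this proves (ii).

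For (iii), let $\xi=*\eta$. Then $|\eta_T|^2=|i_N\xi|^2\leq x_1^2$, so $|\eta_N|^2\geq(k-1)x_k^2$. Hence $kx_k^2\leq\min\{|\eta|^2,2|\eta_N|^2\}$.
\end{proof}

\section{A heat kernel bound}

We repeat the argument of Li and Yau \cite{LY} in order to record its dependence on $n$.

\begin{lemma}\label{lem:heat}
Let $\Ric\geq-(n-1)$ and $\rho(x)\geq3$. There is a universal $C$ such that the Dirichlet heat kernel of $M$ satisfies
\[p_t(x,x)\Vol B(x,1)\leq C^n\big(1+(nt)^{-n}\big)\qquad\text{for all }t>0.\]
\end{lemma}

\begin{proof}
Let $u>0$ be a smooth solution of the heat equation on $B(x,3)\times[0,\infty)$. Put $f=\log u$ and $\Phi=|\nabla f|^2-2f_t$. Since $\Delta f=-\frac12(\Phi+|\nabla f|^2)$, Bochner's formula gives
\[(\Delta-\partial_t)\Phi\geq\frac{(\Phi+|\nabla f|^2)^2}{2n}-2n|\nabla f|^2-2\langle\nabla f,\nabla\Phi\rangle.\]
Take a radial cutoff $\phi$ supported in $B(x,2)$, with $\phi=1$ on $B(x,1)$, $|\nabla\phi|^2\leq C\phi$, and $\Delta\phi\geq-Cn$ in the support sense. Put $G=\phi\Phi$ and $Y=\phi|\nabla f|^2$. At a positive maximum of $tG$ over a time interval $[0,t_1]$, we obtain
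\[\frac Gt\geq\frac{(G+Y)^2}{2n}-2nY-CG\sqrt Y-CnG\geq\frac{G^2}{2n}-C'nG-2n^3.\]
Hence $tG\leq2n+Cn^2t_1$. As $t_1$ is arbitrary, $\Phi\leq2n/t+Cn^2$ on $B(x,1)$.

Integrate this inequality along a minimizing geodesic from $x$ to $y\in B(x,1)$, between the times $t\leq1/n$ and $2/n$. This gives
\[u(x,t)\leq(2/nt)^n\,e^{Cn}\,u(y,2/n).\]
Apply this to $u=p_{t+\delta}(x,\cdot)$, let $\delta\to0$, and integrate over $y$. The heat kernel has mass at most one, so the lemma follows for $t\leq1/n$. For larger $t$, use that $p_t(x,x)$ decreases in $t$.
\end{proof}

\end{document}
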